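\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}

\numberwithin{equation}{section}

\title{The H\"older--Young--Lieb inequality for Gaussian Wick
products from H\"older's inequality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp $L^p\times L^q\to L^r$ inequality
of Da Pelo, Lanconelli, and Stan for Gaussian Wick products. We first
write the Wick product as a Gaussian average. We then replace each
factor, again and again, by the function that gives equality in
H\"older's inequality. This never decreases the norm of the product,
and below the critical exponent it shrinks the Lipschitz constants of
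the logarithms geometrically. The factors therefore flatten out to
constants, for which the inequality is trivial. No function is
differentiated, and Nelson's hypercontractivity is obtained as a
corollary.
\end{abstract}

\section{Introduction}

Let $H$ be a separable Gaussian Hilbert space on a probability space
$(\Omega,{\mathcal F},P)$, and let ${\mathcal F}(H)$ be the
sigma--algebra that it generates. Write $\diamond$ for the Wick
product, $\Gamma(c)$ for the second quantization of $c$ times the
identity, and $\|\cdot\|_p$ for the norm of
$L^p(\Omega,{\mathcal F}(H),P)$. Fix $u,v>1$ with $(1/u)+(1/v)=1$.
Kuo, Sait\^o, and Stan \cite{kss} showed that
\begin{equation}\label{l2}
\left\|\Gamma\left(\frac{1}{\sqrt u}\right)\varphi\diamond
\Gamma\left(\frac{1}{\sqrt v}\right)\psi\right\|_2
\leq\|\varphi\|_2\cdot\|\psi\|_2 ,
\end{equation}
and Lanconelli and Stan \cite{ls} obtained the same bound for real
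valued functions in $L^1$ and in $L^\infty$.

These results were unified by Da Pelo, Lanconelli, and Stan
\cite{dls11}. Their main theorem says that if
\begin{equation}\label{condition}
\frac{1}{r-1}=\frac{1}{u(p-1)}+\frac{1}{v(q-1)},
\end{equation}
then
\begin{equation}\label{main}
\left\|\Gamma\left(\frac{1}{\sqrt u}\right)\varphi\diamond
\Gamma\left(\frac{1}{\sqrt v}\right)\psi\right\|_r
\leq\|\varphi\|_p\cdot\|\psi\|_q .
\end{equation}
The case $q=\infty$, $\psi=1$ is Nelson's hypercontractivity
\cite{nelson}. The proof in \cite{dls11} reduces to dimension one,
invokes Lieb's theorem on Gaussian maximizers \cite{lieb}, and then
optimizes over Gaussian functions. The extension in \cite{dls16} also
rests on Lieb's theorem.

A shorter route is available from the literature. By duality,
(\ref{main}) is a case of the Gaussian Brascamp--Lieb inequality in
the form given by Chen, Dafnis, and Paouris
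\cite[Theorem 1(i)]{cdp}. One applies it to
$(X,Y,X/\sqrt u+Y/\sqrt v)$, with $X$ and $Y$ independent standard
Gaussian vectors. That inequality is proved by differentiating along a
Gaussian interpolation or a heat flow \cite{cll,cdp}, by mass
transport \cite{barthe}, or by stochastic calculus \cite{lehec}, which
Neveu \cite{neveu} had already used for Nelson's theorem. In each case
one needs a differential identity (integration by parts, a Jacobian
equation, or It\^o's formula), the regularity to justify it, and a
matrix inequality.

In this paper we prove (\ref{main}) without any of these tools. We use
the rotation invariance of the Gaussian measure, H\"older's inequality
with its case of equality, and the fact that averaging functions does
not increase the Lipschitz constant of their logarithms. We need no
maximizer, no tensorization, and no previously known case of
(\ref{main}). The argument also explains condition (\ref{condition}).
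When we estimate the $L^s$ norm of the product, one round of H\"older's
inequality multiplies a Lipschitz constant by at most
\[
(s-1)\left(\frac{1}{u(p-1)}+\frac{1}{v(q-1)}\right),
\]
and this number is less than $1$ exactly when $s<r$.

Both ingredients of the iteration have a history. Passing repeatedly
to the extremal function in H\"older's inequality is Boyd's power
method for $\ell^p$ norms of matrices \cite{boyd}. Gautier, Hein, and
Tudisco \cite{ght} studied it in Hilbert's projective metric and
deduced bounds on log--Sobolev constants of finite Markov chains. The
closest work to ours is that of Caputo, M\"unch, and Salez \cite{cms}
and of Caputo and Salez \cite{cs}. They prove entropy inequalities,
among them some Gaussian Brascamp--Lieb inequalities, by showing that
the associated Euler--Lagrange map contracts the Lipschitz constant of
the logarithm. We owe this idea to them. Our contribution is to apply
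it to the power method for the Wick product, where it gives the sharp
exponent directly. We have not found this proof of (\ref{main}), or of
Nelson's theorem, in the literature.

Section 2 recalls the definitions. Section 3 connects the Wick product
with a Gaussian average. Section 4 proves the inequality, first in
finite dimension and then in general.

\section{Background}

We refer to \cite{janson} and \cite{kuo} for the standard facts in
this section. An orthonormal basis of $H$ identifies
$L^p(\Omega,{\mathcal F}(H),P)$ with $L^p({\mathbb R}^d,\mu)$, where
$d=\dim H\leq\infty$ and $\mu$ is the product of $d$ standard normal
laws. We write $L^p$ for this space of complex valued functions, and
$t'$ for the conjugate of an exponent $t$. Throughout,
\[
a:=\frac{1}{\sqrt u},\qquad b:=\frac{1}{\sqrt v},\qquad
\mbox{so that}\quad a^2+b^2=1 .
\]

The operator $\Gamma(c)$ multiplies the $n$--th Wiener chaos by $c^n$.
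The Wick product of elements of the $m$--th and $n$--th chaoses is the
projection of their ordinary product on the $(m+n)$--th chaos, and it
is extended bilinearly. Both operations are conveniently described by
the $S$--transform. For a complex vector $\xi$ with finitely many
nonzero coordinates, let
\[
{\mathcal E}_\xi(x):=\exp\Big(\sum_j\xi_jx_j-\frac12\sum_j\xi_j^2\Big),
\qquad
(S\varphi)(\xi):=\int\varphi\,{\mathcal E}_\xi\,d\mu .
\]
We evaluate $S\varphi$ only at purely imaginary $\xi$. Then
${\mathcal E}_\xi$ is bounded, so $(S\varphi)(\xi)$ is a continuous
function of $\varphi\in L^1$. By the uniqueness theorem for Fourier
transforms, $S\varphi$ determines $\varphi$.

We have $S(\Gamma(c)\varphi)(\xi)=(S\varphi)(c\xi)$, and $S$ turns
Wick products into ordinary products. Hence
$\Gamma(a)\varphi\diamond\Gamma(b)\psi$ is the unique integrable
function such that
\begin{equation}\label{def}
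S\big(\Gamma(a)\varphi\diamond\Gamma(b)\psi\big)(\xi)
=(S\varphi)(a\xi)\cdot(S\psi)(b\xi).
\end{equation}
In \cite{dls11} this product is defined by its chaos series on
$L^2\times L^2$ and extended by continuity to $L^1\times L^1$. Since
(\ref{def}) is preserved under $L^1$ limits, it characterizes the
extension as well. The existence of the extension is reproved in the
next section.

\section{A connection between the Wick product and Gaussian averages}

For $\varphi,\psi\in L^1$ and bounded measurable $h$, we define
\begin{align*}
T(\varphi,\psi)(z)&:=\int\varphi(az+bw)\,\psi(bz-aw)\,d\mu(w),\\
\Lambda(\varphi,\psi,h)&:=\iint\varphi(x)\,\psi(y)\,h(ax+by)\,
d\mu(x)\,d\mu(y).
\end{align*}
We use the same notation for arbitrary nonnegative measurable
functions. The following representation is known (see
\cite[Lemma 3.1]{dls11} and \cite[Section 4]{dls16}). We include a
short proof.

\begin{lemma}\label{average}
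For all $\varphi,\psi\in L^1$, we have
$\Gamma(a)\varphi\diamond\Gamma(b)\psi=T(\varphi,\psi)$ and
\begin{equation}\label{l1}
\|T(\varphi,\psi)\|_1\leq\|\varphi\|_1\cdot\|\psi\|_1 .
\end{equation}
Moreover, if $h$ is bounded, or if $\varphi,\psi,h\geq0$, then
\begin{equation}\label{dual}
\int T(\varphi,\psi)\,h\,d\mu=\Lambda(\varphi,\psi,h).
\end{equation}
\end{lemma}

\begin{proof}
The map $(z,w)\mapsto(x,y):=(az+bw,\,bz-aw)$ acts orthogonally on each
pair of coordinates, so it preserves $\mu\otimes\mu$. Also $z=ax+by$.
Fubini's theorem now gives (\ref{l1}) and (\ref{dual}). Take
$h={\mathcal E}_\xi$ in (\ref{dual}). Since
${\mathcal E}_\xi(ax+by)={\mathcal E}_{a\xi}(x){\mathcal E}_{b\xi}(y)$,
the $S$--transform of $T(\varphi,\psi)$ is the right--hand side of
(\ref{def}).
\end{proof}

\section{Main results}

We begin with $d<\infty$. Let ${\mathcal L}$ be the set of functions
$f:{\mathbb R}^d\to(0,\infty)$ whose logarithm is Lipschitz, and let
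$L(f)$ be the least $\ell\geq0$ such that
\begin{equation}\label{lip}
f(x)\leq e^{\ell|x-\tilde x|}f(\tilde x)\qquad
\mbox{for all }x,\tilde x\in{\mathbb R}^d .
\end{equation}
Such a function lies between $f(0)e^{-\ell|x|}$ and $f(0)e^{\ell|x|}$,
so all the integrals below are finite and positive. We will use two
observations.

\medskip\noindent
{\bf (A)} {\em An average of functions satisfying {\rm (\ref{lip})}
satisfies {\rm (\ref{lip})} with the same $\ell$.} To see this,
integrate the inequality.

\medskip\noindent
{\bf (B)} For $F\in{\mathcal L}$ and $1<t<\infty$, let
$J_tF:=F^{1/(t-1)}/\|F^{1/(t-1)}\|_t$. Then
\[
\|J_tF\|_t=1,\qquad \int F\cdot J_tF\,d\mu=\|F\|_{t'},\qquad
L(J_tF)=\frac{L(F)}{t-1}.
\]
By H\"older's inequality, {\em $J_tF$ maximizes $\int Ff\,d\mu$ among
all $f\geq0$ with $\|f\|_t=1$.}

\begin{theorem}\label{finite}
{\bf (Finite dimensional inequality.)} Let $d<\infty$, and let
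$p,q,s\in(1,\infty)$ satisfy
\begin{equation}\label{kappa}
\kappa:=(s-1)\left(\frac{a^2}{p-1}+\frac{b^2}{q-1}\right)<1 .
\end{equation}
Then $\|T(f,g)\|_s\leq\|f\|_p\cdot\|g\|_q$ for all
$f,g\in{\mathcal L}$.
\end{theorem}

\begin{proof}
We may assume that $\|f\|_p=\|g\|_q=1$. Starting from $f_0:=f$ and
$g_0:=g$, we maximize $\Lambda$ in one argument at a time:
\begin{align*}
h_n&:=J_{s'}F_n, & \mbox{where}\quad F_n&:=T(f_n,g_n),\\
f_{n+1}&:=J_pA_n, & \mbox{where}\quad
A_n(x)&:=\int g_n(y)\,h_n(ax+by)\,d\mu(y),\\
g_{n+1}&:=J_qB_n, & \mbox{where}\quad
B_n(y)&:=\int f_{n+1}(x)\,h_n(ax+by)\,d\mu(x).
\end{align*}

{\em The Lipschitz constants tend to zero.} Let
$\ell_n:=aL(f_n)+bL(g_n)$. By (A),
\[
L(F_n)\leq\ell_n,\qquad L(A_n)\leq aL(h_n),\qquad L(B_n)\leq bL(h_n).
\]
In particular, all these functions stay in ${\mathcal L}$. Since
$1/(s'-1)=s-1$, (B) gives $L(h_n)\leq(s-1)\ell_n$, and then
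\[
\ell_{n+1}\leq\left(\frac{a^2}{p-1}+\frac{b^2}{q-1}\right)L(h_n)
\leq\kappa\,\ell_n .
\]
Thus $\ell_n\to0$.

{\em The norms do not decrease.} By (\ref{dual}) and (B),
\begin{align*}
\|F_n\|_s=\Lambda(f_n,g_n,h_n)&\leq\Lambda(f_{n+1},g_n,h_n)\\
&\leq\Lambda(f_{n+1},g_{n+1},h_n)\leq\|F_{n+1}\|_s .
\end{align*}

Finally, $\|F_n\|_1\leq\|f_n\|_p\cdot\|g_n\|_q=1$ by (\ref{l1}), and
$F_n(x)/F_n(0)$ lies between $e^{-\ell_n|x|}$ and $e^{\ell_n|x|}$.
Therefore
\[
\|T(f,g)\|_s\leq\|F_n\|_s\leq\frac{\|F_n\|_s}{\|F_n\|_1}
\leq\frac{\|e^{\ell_n|\cdot|}\|_s}{\|e^{-\ell_n|\cdot|}\|_1}.
\]
The last quotient tends to $1$ by dominated convergence.
\end{proof}

The main theorem of \cite{dls11} follows by approximation. We include
the endpoint exponents, with the conventions $1/0=\infty$ and
$1/\infty=0$.

\begin{theorem}\label{full}
{\bf (Full inequality for Gaussian Hilbert spaces.)} Let $H$ be a
separable Gaussian Hilbert space, let $u,v>1$ satisfy $(1/u)+(1/v)=1$,
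and let $p,q,r\in[1,\infty]$ satisfy {\rm (\ref{condition})}. Then,
for all complex valued $\varphi\in L^p(\Omega,{\mathcal F}(H),P)$ and
$\psi\in L^q(\Omega,{\mathcal F}(H),P)$, the product
$\Gamma(1/\sqrt u)\varphi\diamond\Gamma(1/\sqrt v)\psi$ belongs to
$L^r(\Omega,{\mathcal F}(H),P)$, and
\[
\left\|\Gamma\left(\frac{1}{\sqrt u}\right)\varphi\diamond
\Gamma\left(\frac{1}{\sqrt v}\right)\psi\right\|_r
\leq\|\varphi\|_p\cdot\|\psi\|_q .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{average}, the product equals $T(\varphi,\psi)$, and the
case $r=1$ follows from (\ref{l1}). Let $r>1$, which forces $p,q>1$.
Since $\|\cdot\|_s\to\|\cdot\|_r$ as $s\uparrow r$, it suffices to
bound $\|T(\varphi,\psi)\|_s$ for each $s\in(1,r)$. For such $s$,
(\ref{condition}) implies (\ref{kappa}). If $p$ or $q$ is infinite, we
replace it by a finite exponent so large that (\ref{kappa}) still
holds. This does not increase $\|\varphi\|_p\cdot\|\psi\|_q$. As
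$|T(\varphi,\psi)|\leq T(|\varphi|,|\psi|)$, we may also assume that
$\varphi,\psi\geq0$.

Choose bounded Lipschitz functions $\varphi_n$ and $\psi_n$, each
depending on finitely many coordinates, with $\varphi_n\to\varphi$ in
$L^p$ and $\psi_n\to\psi$ in $L^q$. Replacing them by
$|\varphi_n|+1/n$ and $|\psi_n|+1/n$, we may assume that they are
positive and have Lipschitz logarithms. Theorem \ref{finite} gives
\[
\|T(\varphi_n,\psi_n)\|_s\leq\|\varphi_n\|_p\cdot\|\psi_n\|_q .
\]
By (\ref{l1}) and bilinearity,
$T(\varphi_n,\psi_n)\to T(\varphi,\psi)$ in $L^1$, hence almost surely
along a subsequence. Fatou's lemma yields
$\|T(\varphi,\psi)\|_s\leq\|\varphi\|_p\cdot\|\psi\|_q$.
\end{proof}

Taking $p=q=r$ gives the H\"older inequality for Wick products of
\cite{dls11}. Taking $q=\infty$, $\psi=1$, and $u=(r-1)/(p-1)$ gives
the other marginal case.

\begin{corollary}
{\bf (Nelson's hypercontractivity.)} If $1<p<r<\infty$ and
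$\varphi\in L^p$, then
\[
\left\|\Gamma\left(\sqrt{\frac{p-1}{r-1}}\right)\varphi\right\|_r
\leq\|\varphi\|_p .
\]
\end{corollary}

As noted in \cite{dls11}, exponential functions show that Theorem
\ref{full} is sharp. Let $1<p,q<\infty$, let $e_1$ be the first
coordinate vector, and take $\varphi={\mathcal E}_{ae_1/(p-1)}$ and
$\psi={\mathcal E}_{be_1/(q-1)}$. By (\ref{def}) and
(\ref{condition}), the product is ${\mathcal E}_{e_1/(r-1)}$. Since
$\|{\mathcal E}_\xi\|_t=e^{(t-1)|\xi|^2/2}$ for real $\xi$, both sides
of (\ref{main}) equal $e^{1/(2(r-1))}$, and the left--hand side
becomes strictly larger if it is measured with a larger exponent.

\end{document}
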